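# Two-Dimensional Additivity: Commutativity for Pseudomonoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a pseudomonoid in pseudomonoids in a braided monoidal bicategory is the same thing as a braided pseudomonoid, and that a third iteration yields symmetric pseudomonoids. This proves the algebraic additivity theorem conjectured by Stenzel. For the symmetric statement we need only a syllepsis on the ambient bicategory. The main tool is a comparison theorem: a presentation of an operad up to dimension two gives generators and axioms for its algebras in any bicategory that is monoidal over that operad.

## 1. Introduction

### 1.1. Motivation

The Eckmann–Hilton argument [7] identifies monoids in monoids with commutative monoids. One dimension higher, Joyal and Street [14] showed that a multiplication on a monoidal category amounts to a braiding, and that a further multiplication forces the braiding to be a symmetry.

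Monoidal, braided and symmetric categories are pseudomonoids of the corresponding kinds in the bicategory of categories. Day and Street [5] and McCrudden [19] defined these notions in a general monoidal bicategory $\mathcal C$. It is natural to ask whether the theorem of Joyal and Street holds there too.

The difficulty is that $\mathcal C$ may itself be only braided or sylleptic. Its coherence cells then appear in the axioms of the pseudomonoids, and they must be tracked through the argument.

Stenzel [22] has recently used the additivity theorem for $\infty$-operads to equip the bicategory of pseudomonoids in a braided monoidal bicategory with a monoidal structure. This makes iterated pseudomonoids available. He conjectures that they characterise braided and symmetric pseudomonoids [22, Conjecture 5.1]. In this paper we prove that they do.

### 1.2. Pseudomonoids

A *pseudomonoid* in $\mathcal C$ is an object $A$ with 1-cells $m:A\otimes A\to A$ and $e:I\to A$. It has invertible associativity and unit 2-cells, subject to pentagon and triangle equations.

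When $\mathcal C$ has a braiding $b$, a *braiding* on $A$ is an invertible 2-cell
$$m\Rightarrow m\circ b_{A,A}$$
satisfying two hexagon equations. When $\mathcal C$ also has a syllepsis $b\circ b\Rightarrow 1$, we call $A$ *symmetric* if the composite
$$m\Rightarrow m\circ b_{A,A}\Rightarrow m\circ b_{A,A}\circ b_{A,A}\Rightarrow m$$
is the identity.

We write $\mathrm{Mon}(\mathcal C)$, $\mathrm{BrMon}(\mathcal C)$ and $\mathrm{CMon}(\mathcal C)$ for the resulting bicategories. Their 1-cells are strong morphisms, and their 2-cells need not be invertible.

### 1.3. Results

We construct the following biequivalences, all commuting up to equivalence with the forgetful pseudofunctors to $\mathcal C$:

$$
\begin{aligned}
\mathrm{Mon}^2(\mathcal C)&\simeq \mathrm{BrMon}(\mathcal C) &&\text{for }\mathcal C\text{ braided},\\
\mathrm{Mon}^3(\mathcal C)&\simeq \mathrm{CMon}(\mathcal C) &&\text{for }\mathcal C\text{ sylleptic},\\
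\mathrm{Mon}^r(\mathcal C)&\simeq \mathrm{CMon}(\mathcal C) &&\text{for }\mathcal C\text{ symmetric and }r\ge 3.
\end{aligned}
$$

Here $\mathrm{Mon}^r$ is the $r$-fold iterate. No strictness is assumed of $\mathcal C$. Taking $\mathcal C=\mathbf{Cat}$ recovers the result of Joyal and Street.

### 1.4. Higher algebra

The additivity theorem of Dunn [6] and Lurie [17] identifies iterated $E_1$-algebras with $E_k$-algebras. What remains is to identify $E_k$-algebras with the finitely axiomatised structures above, and this is our contribution.

The relation between monoidal bicategories and the operads $E_k$ is studied by Gurski [10] and Stenzel [21]. We prove the part of it that we use, since we need to know it cell by cell.

Several of our ingredients have precedents. The presentation of $E_2$ by parenthesised braids is classical; see Fresse [8]. Connectivity of operad maps is used for Eckmann–Hilton arguments by Schlank and Yanovski [20]. Our comparison theorem is a form of the microcosm principle of Baez and Dolan [1].

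Related algebraic results include Verdon's coherence theorem for braided and symmetric pseudomonoids [23], and the argument of Cheng and Corner [3] for several monoidal structures on one category.

### 1.5. Technical approach

Our main result is Theorem 4.3. Its proof has four steps.

*Step 1. Additivity.* We form a bicategory $\mathbf A_O(\mathcal C)$ of algebras over an operad $O$, and transfer the additivity theorem to it.

*Step 2. Presentations.* We approximate $E_k$ by an operad $P_k$ with finitely many generating cells, all of dimension at most two. The map $P_k\to E_k$ has simply connected fibres.

*Step 3. Lifting.* An algebra structure on an object of $\mathcal C$ is a lift along a map of operads whose fibres are groupoids. Such lifts cannot distinguish $E_k$ from $P_k$. Lifting the cells of $P_k$ one at a time gives the classical data and axioms.

*Step 4. Parameters.* We apply Step 3 in each bicategory $[\theta,\mathcal C]$ of pseudofunctors. The Yoneda lemma then accounts for morphisms and for non-invertible 2-cells.

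## 2. Monoids, Algebras and Previous Work

We call a map of spaces *1-connected* if its homotopy fibres are simply connected. Equivalently, it is bijective on $\pi_0$ and $\pi_1$ and surjective on $\pi_2$, at all base points. We call it *1-truncated* if its homotopy fibres are 1-types. For operads, these terms are applied in each arity. We write $\mathcal X^\simeq$ for the core of an $\infty$-category $\mathcal X$.

### 2.1. Bicategories

Let $\mathbf B$ be the $\infty$-category of small bicategories, with biequivalences as its equivalences. We use the following standard facts [2, 9, 15].

The $\infty$-category $\mathbf B$ is presentable and cartesian closed. Its internal hom $[\theta,\mathcal C]$ is the bicategory of pseudofunctors, pseudonatural transformations and modifications. The space $\mathrm{Map}(\theta,\mathcal C)$ is the 2-type formed by pseudofunctors, pseudonatural equivalences and invertible modifications.

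Discarding non-invertible 2-cells defines a limit-preserving functor $\iota:\mathbf B\to\mathrm{Cat}_\infty$. For an ordinary category $K$ we have $\iota[K,\mathcal C]\simeq \mathrm{Fun}(K,\iota\mathcal C)$.

### 2.2. Operads

Our operads are one-coloured symmetric operads in spaces, with nullary operations allowed. Their $\infty$-category is presented by topological operads. It is also the $\infty$-category of product-preserving functors from the multi-sorted theory of operads to spaces [24]. We write $E_k$ for the little $k$-cubes operad, for $1\le k\le\infty$.

For an $\infty$-category $\mathcal X$ with finite products, let $\mathrm{Mon}_O(\mathcal X)$ be the $\infty$-category of $O$-monoids in $\mathcal X$. We use two results.

**(O1)** Each object $X$ has an endomorphism operad, with $\mathrm{End}(X)(n)=\mathrm{Map}(X^n,X)$. The space of $O$-monoid structures on $X$ is $\mathrm{Map}(O,\mathrm{End}(X))$. This is compatible with product-preserving functors [13].

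**(O2)** There are equivalences
$$\mathrm{Mon}_{E_{j+k}}(\mathcal X)\simeq \mathrm{Mon}_{E_j}(\mathrm{Mon}_{E_k}(\mathcal X)),$$
natural in $\mathcal X$ and compatible with the forgetful functors [17, Theorem 5.1.2.2]. The case $j=\infty$ follows by passing to the limit.

**Lemma 2.1.** *The 1-connected and 1-truncated maps form a factorisation system on operads.*

*Proof.* They form a factorisation system on spaces [16, §5.2.8], and hence pointwise on any category of functors to spaces. Both classes are closed under finite products. The factorisation of a map between product-preserving functors therefore passes through a product-preserving functor. ∎

**Lemma 2.2.** *Let $\varphi:P\to O$ be 1-connected, and let $f:P\to X$ be a map to an operad whose spaces are 2-types. Suppose that $\ker\pi_2\varphi\subseteq\ker\pi_2 f$ in every arity and at every base point. Then the space of extensions of $f$ along $\varphi$ is contractible.*

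*Proof.* Factor $P\to\tau_{\le2}O\times X$ as a 1-connected map $P\to J$ followed by a 1-truncated map. The spaces of $J$ are 2-types, and $\pi_2J$ is the image of $\pi_2P$ in $\pi_2O\times\pi_2X$. By hypothesis this image projects isomorphically to $\pi_2O$.

The map $J\to\tau_{\le2}O$ is also bijective on $\pi_0$ and $\pi_1$, so it is an equivalence. The composite
$$O\to\tau_{\le2}O\simeq J\to X$$
extends $f$.

The diagonal of $X$ is 1-truncated. By Lemma 2.1, the space of paths between any two extensions is therefore contractible. ∎

### 2.3. Bicategories of algebras

If $\mathcal C$ is an $O$-monoid in $\mathbf B$, then $\iota\mathcal C$ is an $O$-monoidal $\infty$-category. We write $\mathrm{Alg}_O(\iota\mathcal C)$ for its $\infty$-category of $O$-algebras [17, §2.1.3].

Let $\mathbf B_\bullet\to\mathbf B$ be the cocartesian fibration classified by $\iota$. Its objects are pairs $(\mathcal C,A)$ with $A$ an object of $\mathcal C$. A morphism $(\mathcal C,A)\to(\mathcal C',A')$ is a pseudofunctor $F$ together with a 1-cell $FA\to A'$.

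Finite products in $\mathbf B_\bullet$ are computed componentwise. A cone lying over a product cone is a product cone exactly when its legs are cocartesian.

**Lemma 2.3.** *The functor $\mathrm{Mon}_O(\mathbf B_\bullet)\to\mathrm{Mon}_O(\mathbf B)$ is the cocartesian fibration classified by $\mathcal C\mapsto\mathrm{Alg}_O(\iota\mathcal C)$.*

*Proof.* A lift of $\mathcal C:O^\otimes\to\mathbf B$ to $\mathbf B_\bullet$ is a section of $(\iota\mathcal C)^\otimes\to O^\otimes$. By the description of products, the lift is a monoid exactly when the section preserves inert morphisms, that is, when it is an algebra. Pointwise cocartesian transport along a map of monoids preserves this condition, and it acts on sections by postcomposition. ∎

Since $[\theta,-]$ preserves products, $[\theta,\mathcal C]$ is an $O$-monoid whenever $\mathcal C$ is.

**Lemma 2.4.** *There is a product-preserving functor $\mathbf A_O:\mathrm{Mon}_O(\mathbf B)\to\mathbf B$ with natural equivalences*
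$$
\begin{aligned}
\mathrm{Map}(\theta,\mathbf A_O\mathcal C)&\simeq\mathrm{Alg}_O(\iota[\theta,\mathcal C])^\simeq, &&\text{(a)}\\
[\theta,\mathbf A_O\mathcal C]&\simeq\mathbf A_O[\theta,\mathcal C], &&\text{(b)}\\
\iota\mathbf A_O\mathcal C&\simeq\mathrm{Alg}_O(\iota\mathcal C). &&\text{(c)}
\end{aligned}
$$

*Proof.* The functor $\mathrm{Alg}_O(-)^\simeq$ on $O$-monoidal $\infty$-categories is corepresented by the monoidal envelope of $O$ [17, §2.2.4], so it preserves limits. Hence the right side of (a) preserves limits in $\mathcal C$, and takes colimits in $\theta$ to limits. It is representable because $\mathbf B$ is presentable [16, Proposition 5.5.2.2]. This defines $\mathbf A_O$.

Part (b) follows from $[\theta',[\theta,\mathcal C]]\simeq[\theta'\times\theta,\mathcal C]$ and the Yoneda lemma.

For (c), algebras in a functor category with its pointwise structure are functors to algebras. Thus, naturally in $[r]\in\Delta$, we have:
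$$\mathrm{Map}([r],\iota\mathbf A_O\mathcal C)\simeq\mathrm{Alg}_O(\mathrm{Fun}([r],\iota\mathcal C))^\simeq\simeq\mathrm{Map}([r],\mathrm{Alg}_O(\iota\mathcal C)).$$
The two sides of (c) therefore have the same complete Segal space. ∎

Forgetting the algebra structure in (a) gives a natural pseudofunctor $\mathbf A_O\mathcal C\to\mathcal C$. We abbreviate $\mathbf A_{E_k}$ to $\mathbf A_k$.

**Proposition 2.5.** *Let $\mathcal C$ be an $E_{j+k}$-monoid in $\mathbf B$, with $k$ finite. Then $\mathbf A_k\mathcal C\to\mathcal C$ is a map of $E_j$-monoids, and there is a biequivalence over $\mathcal C$:*
$$\mathbf A_j\mathbf A_k\mathcal C\simeq\mathbf A_{j+k}\mathcal C.$$

*Proof.* The first claim follows from (O2), since $\mathbf A_k$ preserves products.

By Lemmas 2.3 and 2.4(c), $\mathrm{Mon}_{E_k}(\mathbf B_\bullet)$ is the pullback of $\mathbf B_\bullet\to\mathbf B$ along $\mathbf A_k$. The construction $\mathrm{Mon}_{E_j}$ preserves pullbacks of product-preserving functors. Applying it and using (O2) gives:
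$$\mathrm{Mon}_{E_{j+k}}(\mathbf B_\bullet)\simeq\mathrm{Mon}_{E_{j+k}}(\mathbf B)\times_{\mathrm{Mon}_{E_j}(\mathbf B)}\mathrm{Mon}_{E_j}(\mathbf B_\bullet).$$

On fibres we obtain equivalences
$$\mathrm{Alg}_{E_{j+k}}(\iota\mathcal D)\simeq\mathrm{Alg}_{E_j}(\iota\mathbf A_k\mathcal D).$$
They are natural in $\mathcal D$ and preserve underlying objects. Now put $\mathcal D=[\theta,\mathcal C]$, and apply Lemma 2.4(a), (b) and the Yoneda lemma. ∎

## 3. Presentations and Lifting

This section relates operadic structure to structure given by finitely many cells and equations. We treat the ambient bicategory first, and then its objects.

### 3.1. Presentations

**Definition 3.1.** A *presentation* is a topological operad $P$ obtained from the initial operad by freely attaching three kinds of cells:

- 0-cells, called *operations*, whose composites are called *words*;
- 1-cells, called *arrows*, each joining two words of the same arity;
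- 2-cells, called *relations*, each joining two parallel edge paths.

Each $P(n)$ is a CW complex. Its cells are indexed by trees whose vertices are labelled by generating cells, and the dimension of a cell is the sum of the dimensions of its labels.

Thus the vertices of $P(n)$ are words that use each of $x_1,\dots,x_n$ once. An edge is an arrow with words substituted for its variables, placed inside a word. A 2-cell is either a relation placed in the same way, or a square coming from a tree with two arrows.

**Definition 3.2.** We define presentations $P_1\subset P_2\subset P_3$ as follows.

- $P_1$ has a nullary operation $e$ and a binary operation $xy$. Its arrows are $(xy)z\to x(yz)$, $ex\to x$ and $xe\to x$. Its relations are the pentagon and the triangle.
- $P_2$ adds an arrow $b:xy\to yx$ and the two hexagon relations.
- $P_3$ adds a relation $s$ from the loop $xy\to yx\to xy$ to the constant path.

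For $3<k\le\infty$ we put $P_k=P_3$.

Write $\tau$ for the transposition in $\Sigma_2$. The cells $s$ and $s^\tau$, together with $b$, $b^\tau$ and their endpoints, form a 2-sphere $Z\subset P_3(2)$. For $i<j$, choose a word and place $Z$ inside it with inputs $x_i$ and $x_j$. This gives a class $Z_{ij}\in H_2(P_3(n))$.

**Lemma 3.3.** *There are compatible 1-connected maps $\varphi_k:P_k\to E_k$ for $1\le k\le\infty$. The classes $Z_{ij}$ map to a basis of $H_2(E_3(n))$.*

*Proof.* Send $e$ to the nullary operation, and $xy$ to two cubes side by side along the first axis. The components of the spaces $E_1(n)$ are contractible, so this extends to $P_1\to E_1$.

Send $b$ to a half-turn in $E_2(2)$. The two sides of each hexagon trace the same braid, so the map extends to $P_2\to E_2$.

There is an equivariant equivalence $E_3(2)\simeq S^2$, for the antipodal action, under which the loop $b\,b^\tau$ traverses the equator once. Send $s$ to the upper hemisphere. Then $s^\tau$ goes to the lower hemisphere, so $Z$ has degree $\pm1$. For $k>3$ we compose with $E_3\to E_k$.

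The cell structure gives a presentation of the fundamental groupoid of $P_k(n)$, in which the squares impose naturality and functoriality. For $k=1,2,3$, this is the groupoid of words using each variable once in the free monoidal, braided or symmetric category on $x_1,\dots,x_n$.

By Mac Lane's coherence theorems [18], this groupoid is equivalent to the set $\Sigma_n$ when $k=1$, and is contractible when $k\geq3$. When $k=2$, a morphism is precisely its underlying braid [14]. In each case $\varphi_k$ is an equivalence on fundamental groupoids.

We have $\pi_2E_k(n)=0$ unless $k=3$, so only that case remains. Both $P_3(n)$ and $E_3(n)$ are simply connected, so we may replace $\pi_2$ by $H_2$. For $i<j$, let
$$g_{ij}:E_3(n)\to S^2$$
record the direction from the centre of cube $i$ to the centre of cube $j$. These maps identify $H_2(E_3(n))$ with $\mathbb Z^{\binom n2}$ [4].

The class $Z_{ij}$ has degree $\pm1$ under $g_{ij}$. It has degree zero under the other maps, as we see by shrinking the cube containing $i$ and $j$ to its centre. This proves both claims. ∎

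### 3.2. The ambient bicategory

A map $P\to\mathrm{End}(\mathcal C)$ is specified by:

- a pseudofunctor for each operation;
- a pseudonatural equivalence for each arrow;
- an invertible modification for each relation.

We call this *$P$-data* on $\mathcal C$. The squares in $P(n)$ are sent to pseudonaturality and pseudofunctoriality constraints.

A monoidal bicategory has $P_1$-data. This consists of its tensor product and unit, its associator and unitors, and its pentagonator and middle 2-unitor. A braiding and its two hexagonators extend this to $P_2$-data, and a syllepsis extends it to $P_3$-data. We refer to [12] for the full definitions.

**Proposition 3.4.** *Let $\mathcal C$ be a monoidal, braided, sylleptic or symmetric monoidal bicategory, and let $k=1,2,3,\infty$ respectively. Then $\mathcal C$ has an essentially unique $E_k$-monoid structure whose restriction along $\varphi_k$ is its $P_k$-data.*

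*Proof.* The spaces of $\mathrm{End}(\mathcal C)$ are 2-types. By Lemmas 2.2 and 3.3, it suffices to show that the data annihilate $\ker\pi_2\varphi_k$.

Suppose that $k\le2$. An element of $\pi_2P_k(n)$ is represented by a pasting of 2-cells. Its image is an automorphism of an identity transformation, with components built from constraint cells. Gurski's coherence theorems say that parallel 2-cells are equal in the free monoidal, or braided monoidal, bicategory on a set of objects [10, 11]. The image is therefore trivial.

Suppose that $k=3$. By Lemma A.1, the kernel is generated by the image of $\pi_2P_2(n)$ and by composites of the spheres expressing the two syllepsis axioms. The former is annihilated by the previous paragraph, and the latter by those axioms.

Finally, the symmetry axiom says that the sphere $Z$ is annihilated. By Lemma 3.3, the classes $Z_{ij}$ generate $\pi_2P_3(n)$ modulo $\ker\pi_2\varphi_3$. Thus all of $\pi_2P_3(n)$ is annihilated when $\mathcal C$ is symmetric. ∎

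### 3.3. Structures on an object

Fix $P$-data on $\mathcal C$ and an object $A$. For a word $t$, write $t(A)$ for its value at $(A,\dots,A)$. For an edge path $p:t\to t'$, write $p_A:t(A)\to t'(A)$ for the corresponding component. As usual, we suppress the constraints for composition of 1-cells and for its preservation by pseudofunctors.

Suppose given a 1-cell $\langle F\rangle:F(A)\to A$ for each operation $F$. We extend this assignment to words:
$$\langle x_i\rangle=1_A,\qquad \langle F(t_1,\dots,t_r)\rangle=\langle F\rangle\circ F(\langle t_1\rangle,\dots,\langle t_r\rangle).$$

Suppose also given an invertible 2-cell $\langle g\rangle:\langle u\rangle\Rightarrow\langle u'\rangle\circ g_A$ for each arrow $g:u\to u'$. We define
$$\langle p\rangle:\langle t\rangle\Rightarrow\langle t'\rangle\circ p_A$$
for every edge path $p:t\to t'$ by three rules.

**(E1)** If $p=g(t_1,\dots,t_r)$, then $\langle p\rangle$ is the composite
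$$\langle u\rangle\circ u(\langle t_\bullet\rangle)\Rightarrow\langle u'\rangle\circ g_A\circ u(\langle t_\bullet\rangle)\Rightarrow\langle u'\rangle\circ u'(\langle t_\bullet\rangle)\circ p_A.$$
The first step is $\langle g\rangle$. The second is the pseudonaturality cell of $g$ at $(\langle t_1\rangle,\dots,\langle t_r\rangle)$.

**(E2)** If $p=F(t_1,\dots,p',\dots,t_r)$, then $\langle p\rangle$ is $F(1,\dots,\langle p'\rangle,\dots,1)$ whiskered with $\langle F\rangle$.

**(E3)** Concatenation of paths is sent to pasting. A reversed edge is sent to the mate of the inverse.

**Definition 3.5.** A *$P$-structure* on $A$ is a choice of the cells $\langle F\rangle$ and $\langle g\rangle$ such that, for each relation $\Gamma$ from $p$ to $q$, where $p,q:t\to t'$, we have:
$$(\langle t'\rangle*\Gamma_A)\cdot\langle p\rangle=\langle q\rangle.\tag{$\dagger$}$$
An *isomorphism* of $P$-structures on $A$ is a family of invertible 2-cells $\langle F\rangle\Rightarrow\langle F\rangle'$ commuting with the cells $\langle g\rangle$. We write $\mathrm{Str}_P(A)$ for the resulting groupoid.

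The bicategory $\mathrm{Ps}_P(\mathcal C)$ has as objects the objects of $\mathcal C$ equipped with a $P$-structure. A 1-cell is a 1-cell $h$ of $\mathcal C$ with invertible 2-cells
$$h\circ\langle F\rangle\Rightarrow\langle F\rangle'\circ F(h,\dots,h)$$
compatible with each $\langle g\rangle$. A 2-cell is a 2-cell of $\mathcal C$ commuting with these. The forgetful pseudofunctor $U:\mathrm{Ps}_P(\mathcal C)\to\mathcal C$ reflects equivalences, since the structure on $h$ passes to an adjoint inverse by taking mates.

**Example 3.6.** For $P_1$, the 1-cells are a multiplication $m$ and a unit, and the 2-cells are the associativity and unit constraints. The equations $(\dagger)$ are the pentagon and the triangle. In a Gray monoid, rule (E1) supplies the interchanger that appears in the pentagon.

For $P_2$, we add $\langle b\rangle:m\Rightarrow m\circ b_{A,A}$ and the two hexagon equations. Here (E1) supplies the pseudonaturality cells of $b$ at $(m,1)$ and $(1,m)$, and $\Gamma_A$ is a hexagonator.

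For $P_3$, the additional equation is the one displayed in Section 1.2. Thus, up to reversing invertible 2-cells, we recover the definitions of [5, 19]:
$$\mathrm{Ps}_{P_1}(\mathcal C)=\mathrm{Mon}(\mathcal C),\quad \mathrm{Ps}_{P_2}(\mathcal C)=\mathrm{BrMon}(\mathcal C),\quad \mathrm{Ps}_{P_3}(\mathcal C)=\mathrm{CMon}(\mathcal C).$$

**Lemma 3.7.** *Give $[\theta,\mathcal C]$ the pointwise $P$-data, and let $A:\theta\to\mathcal C$. Then $P$-structures on $A$ correspond to pseudofunctors $w:\theta\to\mathrm{Ps}_P(\mathcal C)$ with $Uw=A$. Isomorphic structures give equivalent pseudofunctors.*

*Proof.* The components of the transformations $\langle F\rangle$ and the modifications $\langle g\rangle$ give a structure on each object $A(c)$, because $(\dagger)$ is checked componentwise.

The pseudonaturality cells of $\langle F\rangle$ equip each 1-cell $A(f)$ with the data of a morphism. The modification axiom for $\langle g\rangle$ is the required compatibility. The axioms of a pseudonatural transformation say that the images of 2-cells, and the constraints of $A$, are 2-cells of $\mathrm{Ps}_P(\mathcal C)$. Each of these steps is reversible.

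An isomorphism of structures gives a pseudonatural equivalence with identity underlying components. ∎

### 3.4. Lifting

The projection $\mathbf B_\bullet\to\mathbf B$ induces a map of operads:
$$\pi:\mathrm{End}(\mathcal C,A)\to\mathrm{End}(\mathcal C).$$
Its fibre over $F:\mathcal C^n\to\mathcal C$ is the groupoid $\mathcal C(F(A),A)^\simeq$. In particular, $\pi$ is 1-truncated.

**Proposition 3.8.** *The space of lifts of $P\to\mathrm{End}(\mathcal C)$ along $\pi$ is equivalent to $\mathrm{Str}_P(A)$.*

*Proof.* In arity $n$, the family of fibres of $\pi$ is the pullback of $\mathcal C(-,A)^\simeq$ along evaluation at $(A,\dots,A)$. This gives the following descriptions.

(i) Let $\eta:F\to F'$ be a path, and let $f,f'$ be points over its ends. The lifts of $\eta$ from $f$ to $f'$ form the set of invertible 2-cells $f\Rightarrow f'\circ\eta_A$. Concatenation of lifts is pasting.

(ii) Let $\Gamma$ be a homotopy from $\eta$ to $\eta'$, and let $\alpha,\alpha'$ be lifts of these paths with the same ends. The space of lifts of $\Gamma$ from $\alpha$ to $\alpha'$ is contractible if $(f'*\Gamma_A)\cdot\alpha=\alpha'$, and is empty otherwise.

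Composition in $\mathbf B_\bullet$ is that of a Grothendieck construction, so operadic composition is given by:
$$(F,f)\circ\big((G_1,g_1),\dots,(G_r,g_r)\big)=\big(F(G_1,\dots,G_r),\ f\circ F(g_1,\dots,g_r)\big).$$
Moving one of the pairs $(G_i,g_i)$ along a path applies $F$ to its 2-cell and whiskers the result with $f$. Moving $(F,f)$ along $(\eta,\alpha)$ first applies $\alpha$, and then the pseudonaturality cell of $\eta$ at $(g_1,\dots,g_r)$.

We now lift the generating cells of $P$ in order of dimension. A lift of the operations is a choice of the 1-cells $\langle F\rangle$. By the composition formula, it sends a word $t$ to $\langle t\rangle$.

By (i), a lift of the arrows is then a choice of the 2-cells $\langle g\rangle$. The effect of composition on paths is exactly (E1) and (E2), so an edge path $p$ lifts to $\langle p\rangle$. By (ii), the relations lift, in a contractible space of ways, exactly when $(\dagger)$ holds.

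The space of lifts therefore lies over the groupoid $\prod_F\mathcal C(F(A),A)^\simeq$. Its fibres are the sets of families $\langle g\rangle$ satisfying $(\dagger)$. Transport along a family of invertible 2-cells conjugates each $\langle g\rangle$ by the induced 2-cells on its source and target. The total space is thus $\mathrm{Str}_P(A)$. ∎

## 4. Construction of the Biequivalences

We first prove the comparison for an arbitrary presentation.

**Theorem 4.1.** *Let $P$ be a presentation, let $\varphi:P\to O$ be 1-connected, and let $\mathcal C$ be an $O$-monoid in $\mathbf B$. For the induced $P$-data, there is a biequivalence over $\mathcal C$:*
$$\mathrm{Ps}_P(\mathcal C)\simeq\mathbf A_O\mathcal C.$$

*Proof.* Let $A:\theta\to\mathcal C$. By Lemma 2.3 and (O1), the $O$-algebra structures on $A$ are the lifts of $O\to\mathrm{End}([\theta,\mathcal C])$ along the 1-truncated map $\pi$. By Lemma 2.1, restriction along $\varphi$ is an equivalence on spaces of lifts. Proposition 3.8 then gives a bijection:
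$$\pi_0\{O\text{-algebra structures on }A\}\cong\pi_0\,\mathrm{Str}_P(A).\tag{$\ddagger$}$$

Precomposition with a pseudofunctor $\theta'\to\theta$ is a map of $O$-monoids. It acts on the lifted cells by whiskering, so it commutes with $(\ddagger)$.

Put $R=\mathrm{Ps}_P(\mathcal C)$. By Lemma 3.7, the identity of $R$ determines a $P$-structure on $U:R\to\mathcal C$. By $(\ddagger)$ and Lemma 2.4(a), this determines a pseudofunctor
$$\rho:R\to\mathbf A_O\mathcal C$$
over $\mathcal C$. Compatibility with precomposition shows that, for any $w:\theta\to R$, the composite $\rho w$ classifies the algebra structure on $Uw$ that corresponds to $w$.

It suffices to show that $\rho$ induces a bijection on $\pi_0\mathrm{Map}(\theta,-)$ for every $\theta$.

For surjectivity, a map $\theta\to\mathbf A_O\mathcal C$ is a pseudofunctor $A$ with an algebra structure. By $(\ddagger)$ and Lemma 3.7, it is equivalent to some $\rho w$.

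For injectivity, suppose that $\rho w\simeq\rho w'$. Regard the equivalence as a map $\theta\times[1]\to\mathbf A_O\mathcal C$. Its underlying pseudonatural equivalence $Uw\to Uw'$ is represented by a pseudofunctor
$$H:\theta\times[1]\to\mathcal C$$
that restricts to $Uw$ and $Uw'$ at the two ends. The pseudofunctor $H$ has an algebra structure, whose restrictions are equivalent to those corresponding to $w$ and $w'$.

By $(\ddagger)$ and Lemma 3.7, $H$ lifts to $\widehat H:\theta\times[1]\to R$. Let $w_0,w_1$ be the ends of $\widehat H$. Applying $(\ddagger)$ to $Uw$ and $Uw'$ gives $w_0\simeq w$ and $w_1\simeq w'$. The transformation $w_0\to w_1$ is an equivalence, because $U$ reflects equivalences. Hence $w\simeq w'$.

The Yoneda lemma in the homotopy category of $\mathbf B$ now shows that $\rho$ is a biequivalence. ∎

**Corollary 4.2.** *Let $\mathcal C$ be an $E_k$-monoid in $\mathbf B$. There are biequivalences over $\mathcal C$:*
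$$\mathbf A_k\mathcal C\simeq\begin{cases}\mathrm{Mon}(\mathcal C)&k=1,\\ \mathrm{BrMon}(\mathcal C)&k=2,\\ \mathrm{CMon}(\mathcal C)&k\ge3.\end{cases}$$

*Proof.* Combine Theorem 4.1 with Lemma 3.3 and Example 3.6. ∎

If $\mathcal C$ is an $E_k$-monoid with $k\ge2$, then $\mathrm{Mon}(\mathcal C)\simeq\mathbf A_1\mathcal C$ is an $E_{k-1}$-monoid by Proposition 2.5. Obtaining the monoidal structure on pseudomonoids from additivity in this way is Stenzel's approach [22]. It defines $\mathrm{Mon}^r(\mathcal C)$ for every finite $r\le k$.

**Theorem 4.3.** *Let $\mathcal C$ be a braided monoidal bicategory. There are the following biequivalences over $\mathcal C$.*

1. $\mathrm{Mon}^2(\mathcal C)\simeq\mathrm{BrMon}(\mathcal C)$.
2. *If $\mathcal C$ is sylleptic, then* $\mathrm{Mon}^3(\mathcal C)\simeq\mathrm{CMon}(\mathcal C)$.
3. *If $\mathcal C$ is symmetric, then* $\mathrm{Mon}^r(\mathcal C)\simeq\mathrm{CMon}(\mathcal C)$ *for every $r\ge3$.*

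*Proof.* By Proposition 3.4, $\mathcal C$ is an $E_k$-monoid with the given data, for $k=2,3,\infty$ respectively. For finite $r\le k$, the case $k=1$ of Corollary 4.2 and repeated use of Proposition 2.5 give:
$$\mathrm{Mon}^r(\mathcal C)\simeq\underbrace{\mathbf A_1\cdots\mathbf A_1}_{r}\,\mathcal C\simeq\mathbf A_r\mathcal C.$$
Corollary 4.2 identifies the right side. ∎

**Corollary 4.4.** *If $\mathcal C$ is sylleptic, then $\mathrm{BrMon}(\mathcal C)$ is an $E_1$-monoid, and:*
$$\mathrm{Mon}(\mathrm{BrMon}(\mathcal C))\simeq\mathrm{CMon}(\mathcal C)\simeq\mathrm{BrMon}(\mathrm{Mon}(\mathcal C)).$$
*If $\mathcal C$ is symmetric, then $\mathrm{BrMon}(\mathcal C)$ and $\mathrm{CMon}(\mathcal C)$ are $E_\infty$-monoids, and their forgetful pseudofunctors are maps of $E_\infty$-monoids.*

*Proof.* Apply Proposition 2.5 with $(j,k)$ equal to $(1,2)$, $(2,1)$, $(\infty,2)$ and $(\infty,3)$, and use Corollary 4.2. ∎

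## Appendix A. The Syllepsis Axioms

A syllepsis satisfies two axioms [5, 12]. They express its components at $(x\otimes y,z)$ and at $(x,y\otimes z)$ through its components on the separate factors, using the braided structure.

Each axiom equates two pastings with the same boundary, and so determines a sphere in $P_3(3)$. Outside $P_2(3)$, the first sphere consists of one copy of each of $s(xy,z)$, $s(x,z)$ and $s(y,z)$, with the first on the opposite side of the equation from the other two. The second sphere consists similarly of $s(x,yz)$, $s(x,y)$ and $s(x,z)$.

Since $P_3(n)$ is simply connected, we identify $\pi_2P_3(n)$ with $H_2(P_3(n))$. Let $N(n)$ be the subgroup generated by:

- the image of $\pi_2P_2(n)$;
- the two axiom spheres, with arbitrary words substituted for their variables, placed inside arbitrary words.

**Lemma A.1.** *The kernel of $H_2(P_3(n))\to H_2(E_3(n))$ is $N(n)$.*

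*Proof.* We first describe the relative group
$$G=H_2(P_3(n),P_2(n)).$$
Its cellular generators are the 2-cells containing $s$. Such a cell has a *type* $(S,T)$, which records the sets of variables in the two arguments of $s$. Either set may be empty.

A tree containing $s$ and one arrow is a relative 3-cell, and it identifies the two 2-cells at the ends of that arrow. The spaces of $P_2$ are connected, so any two cells of the same type have the same class $[S,T]$ in $G$.

The axiom spheres have the following relative classes, up to sign:
$$[S\sqcup S',T]-[S,T]-[S',T],\qquad [S,T\sqcup T']-[S,T]-[S,T'].\tag{A.1}$$
The class $Z_{ij}$ has relative class $\pm([i,j]-[j,i])$.

*The group $N(n)$ lies in the kernel.* The image of $\pi_2P_2(n)$ does so because $E_2(n)$ is aspherical.

Each map $g_{ij}\varphi_3$ sends $P_2(n)$ into the equator, and so induces a map $G\to H_2(S^2,S^1)$. Shrinking cubes to their centres shows that $[S,T]$ goes to:

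- the class of one fixed hemisphere if $i\in S$ and $j\in T$;
- the class of the other hemisphere if $j\in S$ and $i\in T$;
- zero otherwise.

The classes (A.1) therefore go to zero. Since $H_2(S^2)$ injects into $H_2(S^2,S^1)$, each axiom sphere has degree zero under every $g_{ij}$, as required.

*The group $H_2(P_3(n))$ is generated by $N(n)$ and the $Z_{ij}$.* Consider the exact sequence:
$$H_2(P_2(n))\to H_2(P_3(n))\to G\xrightarrow{\partial}H_1(P_2(n)).$$

By Lemma 3.3 and Hopf's theorem, the cokernel of $\pi_2P_2(n)\to H_2(P_2(n))$ is $H_2(E_2(n))$. This group is spanned by tori that are operadic composites of two copies of the circle in $E_2(2)$ [4]. Such a torus lifts to $P_2(n)$ using the loop $b\,b^\tau$. It bounds in $P_3(n)$, because that loop bounds $s$. Hence the image of $H_2(P_2(n))$ lies in $N(n)$.

Modulo (A.1), the group $G$ is generated by the classes $[i,j]$ with $i\ne j$. The group $H_1(P_2(n))$ is the abelianised pure braid group, which is free on the full twists of unordered pairs of strands. Both $\partial[i,j]$ and $\partial[j,i]$ are the full twist on $\{i,j\}$.

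The kernel of $\partial$ is therefore generated, modulo (A.1), by the differences $[i,j]-[j,i]$. Exactness proves the claim.

By Lemma 3.3, the $Z_{ij}$ map to a basis of $H_2(E_3(n))$. The two claims now show that the kernel is exactly $N(n)$. ∎
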